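\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eqd}{\stackrel{\rm d}{=}}
\newcommand{\K}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\wN}{\widetilde N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator*{\avg}{avg}

\title{Cram\'er's Theorem for Stationary Stable Processes}
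\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We find all independent stationary summands, whatever their laws, of an ergodic symmetric $\alpha$-stable (S$\alpha$S) process without a mixed moving average part, $0<\alpha<2$. They are infinitely divisible and correspond to invariant densities on the L\'evy measure. The same holds for a large class of infinitely divisible processes and random fields. It follows that a stationary S$\alpha$S field has only stable stationary summands if and only if its flow is of Krieger type III$_1$.
\end{abstract}

\section{Introduction}

Recall Cram\'er's theorem \cite{cr36}: if a sum of two independent random variables is Gaussian, then so are both terms. This fails for the symmetric $\alpha$-stable (S$\alpha$S) laws, with characteristic functions $\exp(-\sigma^\alpha|t|^\alpha)$, $0<\alpha<2$. Each of them has a factor that is not even infinitely divisible \cite{cr49,lo}.

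In this paper we show that long memory restores Cram\'er's theorem. Let $X=\{X_t\}_{t\in T}$ be stationary, where $T=\Z^d$ or $\R^d$, and suppose that
\begin{equation}\label{eq:dec}
\{X_t\}_{t\in T}\eqd\{Y_t+Z_t\}_{t\in T},
\end{equation}
where $Y$ and $Z$ are independent stationary processes and `$\eqd$' refers to finite-dimensional distributions. We call $Y$ a \emph{stationary component} of $X$. Nothing else is assumed about its law.

Decompositions of this kind are the basis of the structure theory of stable processes; see Rosi\'nski \cite{ro95,ro00} and Samorodnitsky \cite{sa05}. Wang, Stoev and Roy \cite{wsr} found all solutions of \eqref{eq:dec} in which $Y$ and $Z$ are S$\alpha$S. E.~Roy \cite{roy12} treated infinitely divisible $Y$ and $Z$. He proved that only trivial solutions of that kind exist precisely when the L\'evy measure is ergodic, and he identified this with Krieger type III$_1$ in the stable case. In both works the components are assumed to have a L\'evy measure. Whether they must have one is the stationary form of the classical problem of describing the class $I_0$ of laws with only infinitely divisible factors \cite{lo}. A related rigidity theorem is due to Janvresse, Roy and de la Rue \cite{jrr}. It concerns equivariant splittings of a Poisson point process over a transformation whose Cartesian powers are all ergodic. There the Poisson points are observed, whereas in \eqref{eq:dec} only their sum is.

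Let $\theta=\{\theta_t\}_{t\in T}$ be a measurable, measure-preserving action on a standard $\sigma$-finite space $(E,\nu)$. Let $F:E\to\R$ satisfy $\int 1\wedge F^2\,d\nu<\infty$, and put $F_t=F\circ\theta_t$. For a $\theta$-invariant function $\beta:E\to[0,1]$, let $X^\beta$ be the stationary infinitely divisible process with
\begin{equation}\label{eq:Xbeta}
\E e^{i\sum_j a_jX^\beta_{t_j}}=\exp\int_E\Big(e^{i\sum_j a_jF_{t_j}}-1-i\sum_ja_jF_{t_j}\ind_{\{|F_{t_j}|\le1\}}\Big)\beta\,d\nu ,
\end{equation}
and write $X=X^1$. Every measurable stationary S$\alpha$S process has this form. Up to an additive constant, so does every stationary infinitely divisible sequence without Gaussian part \cite{maru}.

\begin{definition}\label{def:disp}
The action $\theta$ is \emph{dispersive} if the following holds. Whenever $k:E\times E\to[0,1]$ is measurable and symmetric, $k(\theta_ge,\theta_ge')=k(e,e')$ a.e.\ for all $g\in\Z^d$, and $e\mapsto\int k(e,e')\,\nu(de')$ is essentially bounded, then $k=0$ a.e.
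\end{definition}

For $d=1$ this says exactly that $\theta_1$ is conservative and has no invariant set of finite positive measure (Proposition~\ref{prop:d1}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\theta$ be dispersive, and let $Y$ and $Z$ be independent stationary processes. Then \eqref{eq:dec} holds if and only if
\[
Y\eqd X^\beta+b\quad\text{and}\quad Z\eqd X^{1-\beta}-b
\]
for some $\theta$-invariant $\beta:E\to[0,1]$ and some $b\in\R$. In particular, every stationary component of $X$ is infinitely divisible.
\end{theorem}

The theorem covers every ergodic S$\alpha$S process on $\Z$ or $\R$ with no mixed moving average part. In every dimension, it covers all S$\alpha$S fields generated by flows of type III (Theorem~\ref{thm:stable}). It also yields a necessary and sufficient condition: all stationary components of an S$\alpha$S field are stable if and only if its flow is of type III$_1$ (Theorem~\ref{thm:III}). In particular, there are non-Gaussian stable processes whose only stationary components are the processes $aX+b$.

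The classical results on $I_0$ rely on analytic characteristic functions, which stable laws do not have. We use relative entropy instead. The Poisson points that visit a large box are removed gradually by exponential tilting. We show that the same removal can be achieved, at asymptotically the same entropy cost, by tilting $Y$ and $Z$ \emph{separately}. Comparing successive tilts then breaks the law of $Y$ into small factors, up to a correction that is removed at the end. The conditioning step is a variant of the pinning lemma of Montanari \cite{mon} and Raghavendra and Tan \cite{rt}. The low-rank argument is modelled on mean-field approximation for Gibbs measures \cite{aus,bm,eld}.

Section~\ref{sec:disp} studies dispersive actions and shows that the hypothesis cannot be dropped. Stable processes are treated in Section~\ref{sec:stable}. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

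\section{Dispersive Actions}\label{sec:disp}

Here and in Section~\ref{sec:proof} we allow $F$ to take values in $\R^q$. Put
\[
\rho(v)=1-e^{-|v|^2/2},\qquad \rho_g=\rho(F_g),\qquad m=\int\rho_0\,d\nu,\qquad V_A=\sum_{g\in A}\rho_g\quad(A\subset\Z^d).
\]
We may assume $m>0$. Let $B_l=[-l,l]^d\cap\Z^d$, $B=B_{2n}$ and $V=V_B$, and let $\avg_g$ denote the average over $g\in B$. Thus $V(e)$ measures how often the point $e$ visits $B$. A prime indicates evaluation at a second point $e'$. Define the overlap $O=\sum_{g\in B}\rho_g\rho_g'$ and, with $0/0=0$,
\[
\vartheta_n=\frac1{|B|}\iint\frac{O^2}{V+V'}\,d\nu\,d\nu .
\]

\begin{lemma}\label{lem:overlap}
(i) If $\theta$ is dispersive, then $\vartheta_n\to0$. If it is not, and $\rho_0>0$ everywhere, then $\inf_n\vartheta_n>0$.

(ii) For integers $1\le l\le l'$ and $C>0$,
$\int\rho_0\ind\{V_{B_{l'}}>CV_{B_l}\}\,d\nu\le(3l'/l)^dm/C$.
\end{lemma}

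\begin{proof}
(i) Let $k_n$ be the average over $g\in B$ of the ratio $O/(V+V')$ formed with the window $B-g$. Then $\vartheta_n=\iint\rho_0\rho_0'k_n$. The kernel $k_n$ is symmetric, is bounded by $1/2$, and has row integrals at most $m$. Shifting both arguments by a fixed $\theta_g$ changes it by at most $|B\,\Delta\,(B-g)|/|B|$. Every weak$^*$ cluster point is therefore a kernel as in Definition~\ref{def:disp}. This proves the first claim.

Conversely, let $k\ne0$ be such a kernel, with row integrals at most $M$. Then $\iint kO=c|B|$ with $c=\iint k\rho_0\rho_0'>0$, and $\iint k(V+V')\le2Mm|B|$. The Cauchy--Schwarz inequality gives $\vartheta_n\ge c^2/(2Mm)$.

(ii) Let $A=\{0,\dots,l\}^d$ and $A^+=A+B_{l'}$. Shift the integral by each $g\in A$ and sum. This shows that $|A|$ times the integral is at most $\int V_A\ind\{V_{A^+}>CV_A\}\,d\nu\le|A^+|m/C$.
\end{proof}

\begin{proposition}\label{prop:d1}
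For $d=1$, the action is dispersive if and only if $\theta_1$ is conservative and has no invariant set of finite positive measure.
\end{proposition}

\begin{proof}
A wandering or invariant set $D$ of finite positive measure gives the kernel $k=\sup_j\ind_{\theta_jD\times\theta_jD}$. For the converse we adapt the proof of Weil's lemma on monothetic groups. Let $\theta_1$ be conservative and let $k\ne0$ be a kernel as in Definition~\ref{def:disp}. The map $v(e)=k(e,\cdot)\in L^2(\nu)$ satisfies $v\circ\theta_1=Uv$, where $Uf=f\circ\theta_{-1}$ is unitary. Choose $v_0\ne0$ in its essential range, and put $\delta=\|v_0\|/4$ and $D_r=\{\|v-v_0\|<r\}$. By Schur's test, $e\mapsto\ip{v(e),v_0}$ belongs to $L^2(\nu)$. Hence $\nu(D_{2\delta})<\infty$.

Let $R=\{j:\|U^jv_0-v_0\|<\delta\}$, a symmetric set. For $r\le\delta$, the sets $\theta_jD_r$, $j\in R$, lie in $D_{2\delta}$ and have the same positive measure. So $\{U^jv_0:j\in R\}$ is totally bounded. By conservativity, $U^jv_0$ returns arbitrarily close to $v_0$ as $j\to+\infty$. Hence there are $j_1,\dots,j_p>0$ such that every $j\in R$ has $\|U^jv_0-U^{j_i}v_0\|<\delta$, that is $j-j_i\in R$, for some $i$. Starting from $j=0$, we see that $R$ has bounded gaps. Since $\theta_jD_\delta\subset D_{2\delta}$ for $j\in R$, the mean ergodic theorem gives a non-zero invariant function in $L^2(\nu)$. One of its level sets is invariant and has finite positive measure.
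\end{proof}

A stationary infinitely divisible sequence without Gaussian part is ergodic exactly when its L\'evy measure has no invariant set of finite positive measure \cite{roy07}. Theorem~\ref{thm:main} thus has the following consequence.

\begin{corollary}
Let $X$ be an ergodic infinitely divisible sequence with no Gaussian part and with conservative L\'evy measure. Then every stationary component of $X$ is infinitely divisible.
\end{corollary}

\begin{remark}
Let $\xi_j$, $j\in\Z$, be i.i.d.\ S$\alpha$S variables. By \cite{cr49}, each of the processes $X_t=\xi_t$, $X_t=\xi_0$ and $X_{(t_1,t_2)}=\xi_{t_1}$ has a stationary component that is not infinitely divisible. The first is dissipative and the second is not ergodic, so neither condition of Proposition~\ref{prop:d1} can be omitted. The third shows that for $d\ge2$ these two conditions cannot replace Definition~\ref{def:disp}. We do not classify the components of non-dispersive processes.
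\end{remark}

\section{Stable Components and Krieger Types}\label{sec:stable}

Let $X$ be a non-zero, measurable, stationary S$\alpha$S process. By Rosi\'nski \cite{ro95,ro00},
\[
X\eqd\Big\{\int_Sf_t\,dM_\alpha\Big\}_{t\in T},\qquad f_t=c_t\,\omega_t^{1/\alpha}f_0\circ\phi_t,\qquad\omega_t=\frac{d\mu\circ\phi_t}{d\mu}.
\]
Here $M_\alpha$ is an S$\alpha$S random measure with control measure $\mu$, $\phi$ is a non-singular flow on $(S,\mu)$, and $c$ is a $\{\pm1\}$-valued cocycle. We assume that $\{f_t\}$ has full support. The representation can be chosen \emph{minimal}, meaning that the ratios $f_t/f_{t'}$ generate the $\sigma$-algebra of $S$. As in \cite{roy12}, $X$ is of the form \eqref{eq:Xbeta} with
\begin{gather*}
E=S\times(\R\setminus\{0\}),\qquad\nu(ds,dy)=c_\alpha\,\mu(ds)\,|y|^{-1-\alpha}dy,\\
\theta_t(s,y)=\big(\phi_ts,\;c_t(s)\omega_t(s)^{1/\alpha}y\big),\qquad F(s,y)=yf_0(s),
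\end{gather*}
for a constant $c_\alpha>0$. The induced action on $(s,|y|)$ is the \emph{Maharam extension} of $\phi$. The scalings $\sigma_a(s,y)=(s,ay)$, $a>0$, commute with $\theta$.

The flow is \emph{null} if it has no non-zero finite invariant measure absolutely continuous with respect to $\mu$. It is of \emph{type III} if it has no such $\sigma$-finite measure. It is of \emph{type III$_1$} if every invariant function of the Maharam extension depends on $s$ alone. We do not include ergodicity in these definitions. Type III$_1$ implies type III: an invariant measure $y(s)^{-\alpha}\mu(ds)$ gives the invariant set $\{|y|>y(s)\}$. For $d=1$, the flow is null if and only if $X$ is ergodic \cite{sa05}. It is conservative if and only if $X$ has no mixed moving average component \cite{ro95}.

\begin{theorem}\label{thm:stable}
Suppose that either (a) $d=1$ and $\phi$ is conservative and null, or (b) $\phi$ is of type III. Then the stationary components of $X$ are exactly the processes $X^\beta+b$, with $\beta:E\to[0,1]$ invariant and $b\in\R$.
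\end{theorem}

\begin{proof}
We show that $\theta$ is dispersive.

(a) The map $\phi_1$ is conservative (for $T=\R$, see \cite[Section 1.6]{aar}). Its Maharam extension is conservative by \cite{mah}, and hence so is the two-point extension $\theta_1$. A $\theta_1$-invariant set of finite positive measure would project to a finite $\phi_1$-invariant measure absolutely continuous with respect to $\mu$. For $T=\R$, averaging over $[0,1)$ would make it $\phi$-invariant. So Proposition~\ref{prop:d1} applies.

(b) Suppose $\theta$ is not dispersive. Apply Lemma~\ref{lem:overlap} with $yf(s)$ in place of $F$, where $f\in L^\alpha(\mu)$ is strictly positive. Since $O\le\min(V,V')$, part (i) gives constants $C,c>0$ such that
\[
\avg_g\iint\rho_g\rho_g'\ind\{C^{-1}\le V/V'\le C\}\,d\nu\,d\nu\ge c\quad\text{for all }n .
\]
For small $\eps$ and large $n$, those $g$ outside $B_{(2-\eps)n}$ contribute at most $c/2$. So there are $g\in B_{(2-\eps)n}$ and $v_n>0$ with $\int\rho_0\ind\{v_n/C\le V_{B-g}\le Cv_n\}\,d\nu\ge c/(2m)$. For every $g\in B_{(2-\eps)n}$ we have $B_{\eps n}\subset B-g\subset B_{4n}$. By part (ii), after changing $C$ and $c$,
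\[
\avg_g\int\rho_0\ind\{v_n/C\le V_{B-g}\le Cv_n\}\,d\nu\ge c\quad\text{for all large }n.
\]
Put $\Psi_n=\avg_g\ind\{V_{B-g}\ge v_n/C\}$. This is a non-decreasing function of $|y|$ for each $s$. For $a<1$,
\[
\int\rho_0(\Psi_n-\Psi_n\circ\sigma_a)\,d\nu\ge c-\frac1{|B|}\int V\ind\{V\le C^2V\circ\sigma_a\}\,d\nu\ge c-C^2a^\alpha m .
\]
Fix $a$ so that the last expression is positive. A weak$^*$ cluster point $\Psi$ of $\{\Psi_n\}$ is $\Z^d$-invariant and non-decreasing in $|y|$, and $\Psi\circ\sigma_a\ne\Psi$. If $T=\R^d$, averaging $\Psi\circ\theta_t$ over $[0,1)^d$ makes it $T$-invariant and preserves the other two properties. For a suitable level $z$, the threshold $y(s)=\operatorname{ess\,inf}\{y>0:\Psi(s,y)>z\}$ lies in $(0,\infty)$ on an invariant set of positive measure. There $y\circ\phi_t=\omega_t^{1/\alpha}y$, so $y(s)^{-\alpha}\mu(ds)$ is a $\sigma$-finite invariant measure. Thus $\phi$ is not of type III.
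\end{proof}

The next result has no hypothesis on the flow. In it, constants count as stable processes.

\begin{theorem}\label{thm:III}
Let the representation of $X$ be minimal.
\begin{itemize}
\item[(i)] Every stationary component of $X$ is $\alpha$-stable if and only if $\phi$ is of type III$_1$.
\item[(ii)] Every symmetric stationary component of $X$ is a multiple of $X$ in law if and only if $\phi$ is ergodic and of type III$_1$.
\item[(iii)] Every stationary component of $X$ has the law of some $aX+b$ if and only if $\phi$ is ergodic and of type III$_1$ and $c$ is not a coboundary.
\end{itemize}
\end{theorem}

\begin{proof}
By minimality the functions $F_t$ generate the $\sigma$-algebra of $E$, so the law of $X^\beta+b$ determines $\beta$. Hence this process is $\alpha$-stable exactly when $\beta\circ\sigma_a=\beta$ for all $a>0$. It is symmetric exactly when $\beta$ is even in $y$ and $b=0$. It is an affine image of $X$ in law exactly when $\beta$ is constant.

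If $\phi$ is not of type III$_1$, some even invariant $\beta$ depends on $|y|$. Then $X^\beta$ is a symmetric stationary component that is not $\alpha$-stable. This half of the argument is as in \cite{roy12}.

Now let $\phi$ be of type III$_1$. By Theorem~\ref{thm:stable}, every stationary component is some $X^\beta+b$. The even part of $\beta$ is a $\phi$-invariant function $\beta_0(s)$. For the odd part $\beta_1$, the product $\beta_1\cdot(\beta_1\circ\sigma_a)$ is even and invariant, so it equals a function $\kappa_a(s)$. Then $\beta_1^2=\kappa_1$ and $\kappa_{a^2}\kappa_1=\kappa_a^2\ge0$, which forces $\beta_1\circ\sigma_a=\beta_1$ for all $a$. Therefore
\begin{equation}\label{eq:betaform}
\beta(s,y)=\beta_0(s)+v(s)\operatorname{sign}y,\qquad\beta_0\circ\phi_t=\beta_0,\qquad v\circ\phi_t=c_tv .
\end{equation}
This proves (i). All such $\beta_0$ are constant exactly when $\phi$ is ergodic. In that case a non-zero $v$ exists exactly when $c$ is a coboundary. This proves (ii) and (iii).
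\end{proof}

Thus the S$\alpha$S components found in \cite[Theorem 3.1]{wsr} exhaust all symmetric stationary components precisely in type III$_1$. We close this section with two examples.

\begin{example}[Stochastic volatility]
Vaes and Wahl \cite{vw} construct non-singular Bernoulli actions of $\Z^d$ whose product with every ergodic probability-preserving action is ergodic and of type III$_1$. Let $\phi$ be the product of such an action with the shift of an i.i.d.\ standard Gaussian field $\{\epsilon_t\}$, and let $f_t=\epsilon_t\omega_t^{1/\alpha}$. Then $X$ is an i.i.d.\ Gaussian field multiplied by an independent random volatility. The derivation of \eqref{eq:betaform} did not use minimality, and here it gives constant $\beta_0$ and $v$. The map $(\epsilon,y)\mapsto(-\epsilon,-y)$ preserves $\nu$ and every $F_t$, so we may take $v=0$. Hence \eqref{eq:dec} forces $Y\eqd aX+b$.
\end{example}

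\begin{example}[Null recurrent Markov chains]
Let $T=\Z$ and $c\equiv1$, and let $\phi$ be conservative and ergodic and preserve an infinite measure $\mu$. The shift of an irreducible null recurrent Markov chain is the standard example. The invariant functions $\beta$ depend on $y$ alone. So the stationary components of $X$ are, up to constants, the processes obtained by replacing $M_\alpha$ with an infinitely divisible random measure whose local L\'evy measure is at most $c_\alpha|y|^{-1-\alpha}dy$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first work with $T=\Z^d$, a dispersive action, and an $\R^q$-valued $F$. Let $N$ be a Poisson process with intensity $\nu$, and let $X_g$ be the compensated sum of $F_g$ over its points. For $r\ge0$ with $\int\rho_gr\,d\nu<\infty$ and $\xi\in\R^q$, put
\[
\Phi_g[r](\xi)=\exp\int\big(e^{i\ip{\xi,F_g}}-1-i\ip{\xi,F_g}\ind_{\{|F_g|\le1\}}\big)r\,d\nu,\qquad\ell_g[r]=-\log|\Phi_g[r]| .
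\]
Most of the section is devoted to the following statement.

\begin{proposition}\label{prop:key}
Suppose \eqref{eq:dec} holds, and let $\chi$ be the characteristic function of $Y_0$. Then there is $\zeta:E\to[0,\infty)$ with $\int\rho_0\zeta^2d\nu\le2^{d+3}m$ such that $\chi\,\Phi_0[\zeta]$ is infinitely divisible.
\end{proposition}

\subsection{Notation and entropy bounds}

Let $P$ be a joint law of $(N,Y,Z)$ under which $Y$ and $Z$ are independent and $X=Y+Z$. Subscripts denote marginal laws, $H$ is relative entropy, and $I$ is mutual information. Let $\Gamma$ be the standard Gaussian law on $\R^q$. Then $\int\ell_g[r]\,d\Gamma=\int\rho_gr\,d\nu$, and for an absolute constant $c$,
\begin{equation}\label{eq:lip}
|\Phi_g[r]-\Phi_g[r']|+|\ell_g[r]-\ell_g[r']|\le c(1+|\xi|^2)\int\rho_g|r-r'|\,d\nu .
\end{equation}

Limits are taken as $n\to\infty$. A \emph{scale} is an arbitrary sequence $\lambda=\lambda(n)>0$. Given a scale and a constant $C>0$, put
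\[
w=\lambda|B|,\qquad E_*=\{\lambda V\le C\},\qquad\text{so that}\quad\nu(E\setminus E_*)\le mw/C .
\]
We regard $g$ as uniform on $B$ and $\xi$ as having law $\Gamma$, independently of everything else. The symbol $\Eb$ denotes expectation including these two variables, and $x\approx y$ means $\Eb|x-y|\to0$. Let $\cH$ be the $L^2$ space of $(g,\xi)$, and let $u(X)\in\cH$ be the function $e^{i\ip{\xi,X_g}}$. Note that $u(X)=u(Y)u(Z)$. The letter $\gamma$ always denotes a characteristic function in $\xi$, which may be random and may depend on $g$. A \emph{shift} is one of the form $e^{i\ip{\xi,b}}$.

Let $h(x)=x\log x-x+1$. For $R>e$,
\begin{equation}\label{eq:h}
(x\wedge R-1)^2\le c_Rh(x),\qquad x\ind_{\{x>R\}}\le h(x)/(\log R-1).
\end{equation}
We use two standard facts. First, let $H=H(Q_N|P_N)<\infty$. The entropy inequality reads $\E_QN(f)\le H+\int(e^f-1)\,d\nu$. It shows that the mean measure of $N$ under $Q$ has a density $r$ with respect to $\nu$, and that
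\begin{equation}\label{eq:mean}
\int h(r)\,d\nu\le H,\qquad\E_QN(f)\le\frac1t\Big(bH+e^t\int f\,d\nu\Big)\quad(0\le f\le b,\ t>0).
\end{equation}
Second, give the points of $N$ independent uniform labels in $[0,1]$. Call the result $\wN$, and let $\widetilde P$ be its law under $P$. Let $\nu(A)<\infty$, and let $\mathcal G_\tau$ be generated by the points outside $A\times(\tau,1]$. Under any law $\widetilde Q$ with $H(\widetilde Q|\widetilde P)<\infty$, the points in $A\times(0,1]$ have a $\mathcal G$-predictable intensity $r_\tau(e)\,\nu(de)\,d\tau$, and
\begin{equation}\label{eq:girs}
\E_{\widetilde Q}\int_0^1\!\!\int_Ah(r_\tau)\,d\nu\,d\tau\le H(\widetilde Q|\widetilde P).
\end{equation}
See \cite{jac} and \cite[Theorems 2.6 and 2.9]{leo}.

For $\eps\in(0,1)$ put $A_g=\{|F_g|>\eps\}\cap E_*$ and $A=\bigcup_{g\in B}A_g$. Then $\nu(A_g)\le c_\eps$ and $\avg_g\ind_{A_g}\le c_\eps C/w$. Suppose now that $H(Q_N|P_N)=O(w)$. Since $\avg_g\rho_g\le C/w$ on $E_*$, \eqref{eq:mean} gives
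\begin{equation}\label{eq:first}
\Eb N(\rho_g\ind_{E_*})=O(1),\qquad\lim_{\eps\to0}\limsup_n\Eb N(\rho_g\ind_{E_*\setminus A_g})=0 .
\end{equation}
For the second statement, take $t$ large and then $\eps$ small. For fixed $\eps$, \eqref{eq:h} and \eqref{eq:girs} give
\begin{equation}\label{eq:excess}
\Eb\int_0^1\!\!\int_{A_g}r_\tau\ind_{\{r_\tau>R\}}\,d\nu\,d\tau=O(1/\log R).
\end{equation}
The number of points of $A_g$ at which $r_\tau\le R$ has compensator at most $Rc_\eps$, and hence a bounded second moment. Together with \eqref{eq:first} and \eqref{eq:excess}, this shows that
\begin{equation}\label{eq:ui}
\text{the variables }N(\rho_g\ind_{E_*}),\ n\ge1,\text{ are uniformly integrable under }\Eb .
\end{equation}

Dispersiveness enters the analysis through the operator $\K:L^2(A,\nu)\to\cH$ with kernel
\[
\kappa(g,\xi;e)=(e^{i\ip{\xi,F_g(e)}}-1)\ind_{A_g}(e).
\]
We also apply $\K$ to integrable functions. We have $|\kappa|\le c_\eps\rho_g$, and $V+V'\le2C/\lambda$ on $E_*\times E_*$. Hence
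\[
\operatorname{tr}(\K\K^*)^2\le c_\eps^4|B|^{-2}\iint_{E_*\times E_*}O^2\,d\nu\,d\nu=O(\vartheta_n/w).
\]
Let $\Pi$ be the spectral projection of $\K\K^*$ on the eigenvalues larger than $\vartheta_n^{1/4}/w$. Then
\begin{equation}\label{eq:rank}
\operatorname{rank}\Pi=O(\vartheta_n^{1/2}w),\qquad\operatorname{tr}(\Pi\K\K^*)=O(\vartheta_n^{3/4}),\qquad\|(1-\Pi)\K\|^2\le\vartheta_n^{1/4}/w .
\end{equation}
Recall that $\vartheta_n\to0$ by Lemma~\ref{lem:overlap}.

\subsection{Laws of small entropy}

\begin{lemma}\label{lem:pin}
Let $\Xi$ be a random element, and let $u$ be a function of $\Xi$ with values in the unit ball of a separable Hilbert space. Let $\Theta_0$ be finite-valued and $J>0$. There is a finite-valued randomized function $\Theta$ of $(\Xi,\Theta_0)$, determining $\Theta_0$, with $I(\Xi;\Theta|\Theta_0)\le2J$ and the following property. For every $U$ defined jointly with $(\Xi,\Theta)$,
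\[
\E\big\|\E[u|\Theta,U]-\E[u|\Theta]\big\|^2\le I(\Xi;U|\Theta)/J+1/n .
\]
\end{lemma}

\begin{proof}
Choose $\Theta$ so that $\E\|\E[u|\Theta]\|^2-I(\Xi;\Theta|\Theta_0)/J$ is within $1/n$ of its supremum, which lies in $[0,1]$. This gives the bound on the information. For finite-valued $U$, compare $\Theta$ with $(\Theta,U)$ and use the chain rule. The general case follows by martingale convergence.
\end{proof}

The next lemma says that, under any law of entropy $O(w)$, the points in $E_*$ are locally Poisson after a negligible amount of conditioning.

\begin{lemma}\label{lem:mf}
Fix $C$. Let $Q=Q_n$ be laws of $(N,\Theta_0)$, with $\Theta_0$ finite-valued and
\[
H(Q_N|P_N)+I(N;\Theta_0)=O(w).
\]
There is a finite-valued randomized function $\Theta$ of $(\wN,\Theta_0)$, determining $\Theta_0$, such that $I(\wN;\Theta|\Theta_0)\le2\vartheta_n^{1/4}w$ and
\[
\E[u(X)|\Theta]\approx\gamma\,\Phi_g[r^\Theta\ind_{E_*}].
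\]
Here $r^\Theta$ is the density of $\E[N|\Theta]$, and $\gamma$ is $\Theta$-measurable. Moreover,
\begin{equation}\label{eq:cost}
\E\int h(r^\Theta)\,d\nu\le H(Q_N|P_N)+I(N;\Theta_0)+o(w).
\end{equation}
\end{lemma}

\begin{proof}
The last claim follows from \eqref{eq:mean} and the chain rule. By a diagonal argument, it is enough to make the upper limit of the error arbitrarily small. We choose, in this order, a small $\delta$, a small $\eps$, a large $R$ and a large integer $M$.

\emph{Small jumps.} Let $U_g(\tau)$ be the sum of $F_g$ over the points of $A_g$ with labels in $(\delta,\tau]$. Put
\[
R_g=\sum_{(e,\tau)\in\wN,\ e\in E_*\setminus A_g}F_g(e)\big(1-\delta^{-1}\ind_{\{\tau\le\delta\}}\big),\qquad W_g=X_g-U_g(1)-R_g .
\]
Given $N$, the series has independent centred terms. Its second moment is therefore at most $\delta^{-1}\E N(|F_g|^2\ind_{E_*\setminus A_g})$. By \eqref{eq:first}, $\limsup_n\Eb|R_g|^2$ is small when $\eps$ is. The points of $E_*\setminus A_g$ with labels above $\delta$ cancel in $W_g$, so $W_g$ is $\mathcal G_\delta$-measurable. Thus
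\[
u_\tau=e^{i\ip{\xi,W_g+U_g(\tau)}},\qquad\delta\le\tau\le1,
\]
is adapted, and $\limsup_n\Eb|u_1-u(X)|$ is small.

\emph{Conditioning.} Let $\tau_i=\delta+i(1-\delta)/M$. Obtain $\Theta$ from Lemma~\ref{lem:pin} with $\Xi=\wN$, $u=M^{-1/2}(u_{\tau_i})_{0\le i<M}\in\cH^M$ and $J=\vartheta_n^{1/4}w$. Write $\E^\Theta$ for conditional expectation, and let $r_\tau$ be the intensity under the conditional law. The conditional laws have mean entropy $O(w)$. So $\E\iint h(r_\tau)=O(w)$, and \eqref{eq:excess} holds. Put $\bar u_\tau=\E^\Theta u_\tau$ and $\bar r_\tau=\E^\Theta r_\tau$. A point $e$ changes $u_\tau$ by $u_{\tau-}\kappa(\cdot;e)$. Hence, for each $(g,\xi)$,
\[
\frac d{d\tau}\bar u_\tau=\bar u_\tau\,\K\bar r_\tau+\eta_\tau,\qquad\eta_\tau=\E^\Theta\big[(u_\tau-\bar u_\tau)\,\K r_\tau\big].
\]
Since $\operatorname{Re}\K\bar r_\tau\le0$, it follows that
\begin{equation}\label{eq:ode}
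|\bar u_1-\bar u_\delta e^{\K r'}|\le\int_\delta^1|\eta_\tau|\,d\tau,\qquad r'=\int_\delta^1\bar r_\tau\,d\tau .
\end{equation}

\emph{The error.} Write $r_\tau=1+s_\tau+(r_\tau-R)^+$ on $A$, where $s_\tau=r_\tau\wedge R-1$. The constant contributes nothing to $\eta_\tau$. By \eqref{eq:excess}, the last term contributes $O(1/\log R)$ to $\int\Eb|\eta_\tau|\,d\tau$. For the middle term, $|\K s_\tau|\le R':=2Rc_\eps$, and $\E\int\|s_\tau\|^2d\tau=O(w)$ by \eqref{eq:h}. Take a $1/M$-net of the ball of radius $R'$ in the range of $\Pi$, with at most $(1+2MR')^{2\operatorname{rank}\Pi}$ points. Let $p_\tau$ be a point of the net nearest to $\Pi\K s_\tau$. For $\tau_i\le\tau<\tau_{i+1}$,
\[
\Eb\big|\E^\Theta[(u_\tau-\bar u_\tau)\K s_\tau]\big|\le2R'\,\Eb|u_\tau-u_{\tau_i}|+2\,\E\|\K s_\tau-p_\tau\|+R'\,\E\big\|\E[u_{\tau_i}|\Theta,p_\tau]-\bar u_{\tau_i}\big\| .
\]
The first term is at most $4R'\,\Eb N(A_g)/M=O(1/M)$. By \eqref{eq:rank}, the integral of the second over $\tau$ is at most $2/M+o(1)$. The entropy of $p_\tau$ is $O(\vartheta_n^{1/2}w)=o(J)$, so the third term tends to zero by Lemma~\ref{lem:pin}, uniformly in $\tau$. Thus the right side of \eqref{eq:ode} is small in mean.

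Finally, $\bar u_\delta$ is a characteristic function, and $e^{\K r'}$ equals $\Phi_g[r'\ind_{A_g}]$ times a shift. We have $r'\le r^\Theta$ on $A$, and
\[
\Eb\int\rho_g\big(r^\Theta\ind_{E_*}-r'\ind_{A_g}\big)d\nu=\delta\,\Eb N(\rho_g\ind_{A_g})+\Eb N(\rho_g\ind_{E_*\setminus A_g}).
\]
This is small by \eqref{eq:first}, and \eqref{eq:lip} completes the proof.
\end{proof}

Let $Q^\lambda$ be the law of $(N,Y,Z)$ with density proportional to $e^{-\lambda N(V)}$ with respect to $P$. Under it, $N$ is Poisson with intensity $e^{-\lambda V}\nu$, and
\begin{equation}\label{eq:Hl}
H_\lambda:=H(Q^\lambda|P)=\int h(e^{-\lambda V})\,d\nu=\int\big(1-e^{-\lambda V}-\lambda Ve^{-\lambda V}\big)d\nu\le mw .
\end{equation}
The function $\psi^\lambda=\E_{Q^\lambda}u(X)$ equals $\Phi_g[e^{-\lambda V}]$ times a shift. In particular $|\psi^\lambda|\ge e^{-\ell_0[1]}$, a lower bound that depends on $\xi$ only.

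\begin{lemma}\label{lem:pure}
Under $Q^\lambda$, let $\Theta_0$ be finite-valued with $I(N;\Theta_0)=O(w)$. Then $\E[u(X)|\Theta_0]\approx\psi^\lambda$.
\end{lemma}

\begin{proof}
Fix $C$ and $\eps$, take $\Theta$ from Lemma~\ref{lem:mf}, and put $r^*=e^{-\lambda V}$. We claim that $\K r^\Theta\approx\K r^*$. Since $\K r^\Theta=\E[N(\kappa)|\Theta]$, the Poisson variance formula gives
\[
\E\|\Pi\K(r^\Theta-r^*)\|^2\le\operatorname{tr}(\Pi\K\K^*)\to0 .
\]
By \eqref{eq:h}, \eqref{eq:cost} and \eqref{eq:Hl}, the mean square norm of $r^\Theta\wedge R-r^*$ in $L^2(A,\nu)$ is $O(w)$. By \eqref{eq:rank}, its image under $(1-\Pi)\K$ tends to zero. The remaining term satisfies $\Eb|\K(r^\Theta-R)^+|=O(1/\log R)$. It is dominated by $2\E[N(A_g)|\Theta]$, whose third moment is bounded. So it is small in $L^2$ for large $R$, and the claim follows.

We have $|\Phi_g[r^\Theta\ind_{E_*}]|\le\exp\operatorname{Re}\K r^\Theta$. By \eqref{eq:lip}, $\exp\operatorname{Re}\K r^*$ is close to $|\psi^\lambda|$, uniformly in $n$, when $C$ is large and $\eps$ is small. Therefore $\E\|\E[u(X)|\Theta_0]\|^2\le\|\psi^\lambda\|^2+o(1)$. Since $\E[u(X)|\Theta_0]$ has mean $\psi^\lambda$, its variance tends to zero.
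\end{proof}

\subsection{Tilting the components separately}

Under $Q^\lambda$ the components are dependent. Writing $I_\lambda=I_{Q^\lambda}(Y;Z)$, we have
\begin{equation}\label{eq:split}
H(Q^\lambda_Y|P_Y)+H(Q^\lambda_Z|P_Z)+I_\lambda\le H_\lambda .
\end{equation}
Given $J=J(n)$, apply Lemma~\ref{lem:pin} under $Q^\lambda$, with trivial $\Theta_0$, to $(Y,u(Y))$ and to $(Z,u(Z))$. Use independent randomizations. This gives variables $\Theta_Y,\Theta_Z$ and random characteristic functions
\[
a=\E[u(Y)|\Theta_Y],\qquad b=\E[u(Z)|\Theta_Z].
\]
Consider any joint law in which $(Y,\Theta_Y)$ and $(Z,\Theta_Z)$ keep their distributions, and any $\Theta$ determining $\Theta_Y$ and $\Theta_Z$. From $u(X)-ab=(u(Y)-a)u(Z)+a(u(Z)-b)$ and Lemma~\ref{lem:pin},
\begin{equation}\label{eq:prod}
\E\|\E[u(X)|\Theta]-ab\|^2\le\frac{2I(Y;Z,\Theta|\Theta_Y)}J+\frac{2I(Z;\Theta|\Theta_Z)}J+\frac4n .
\end{equation}
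The same bound holds when the two pairs come from different scales, each term with its own $J$.

Call $J$ \emph{admissible} if $I_\lambda+\vartheta_n^{1/4}w=o(J)$ and $J/w$ is bounded. We also allow $J/w\to\infty$, provided this happens so slowly that the errors in Lemmas~\ref{lem:mf} and \ref{lem:pure} still tend to zero. Such a $J$ exists by a diagonal argument, and it satisfies the first condition because $I_\lambda\le mw$.

Let $J$ be admissible. Under $Q^\lambda$, take $\Theta=(\Theta_Y,\Theta_Z)$. Both informations in \eqref{eq:prod} are at most $I_\lambda$, and $I(N;\Theta)\le4J$. So Lemma~\ref{lem:pure} gives
\begin{equation}\label{eq:diag}
ab\approx\psi^\lambda\quad\text{under }Q^\lambda .
\end{equation}
In particular, $-\log|a|$ and $-\log|b|$ are at most $\ell_0[1]+1$ with probability tending to one. Put $\cL(a)=\Eb\min(-\log|a|,\ell_0[1]+1)$. By dominated convergence,
\begin{equation}\label{eq:L}
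\cL(a)+\cL(b)=\frac1{|B|}\int Ve^{-\lambda V}d\nu+o(1).
\end{equation}

Now let $\lambda\le\lambda'$ be two scales, with primes marking the objects that belong to $\lambda'$. In the \emph{crossed law}, $(Y,\Theta_Y)$ is taken from scale $\lambda$ and $(Z,\Theta'_Z)$ is taken independently from scale $\lambda'$. Then $N$ is drawn from its conditional law given $(Y,Z)$ under $P$. Put $\Theta_0=(\Theta_Y,\Theta_Z')$. Under the crossed law $Q$ we have $\E[u(X)|\Theta_0]=ab'$ and
\begin{equation}\label{eq:crosscost}
H(Q_N|P_N)\le H(Q_Y^\lambda|P_Y)+H(Q^{\lambda'}_Z|P_Z),\qquad I(N;\Theta_0)\le2J+2J' .
\end{equation}
Apply Lemma~\ref{lem:mf} at scale $\lambda'$, with $C$ fixed, and put $r=r^\Theta\ind_{E_*}$. Suppose $\lambda'\le2\lambda$. Both informations in \eqref{eq:prod} are then at most $2\vartheta_n^{1/4}w'=o(J\wedge J')$. Hence
\begin{equation}\label{eq:cross}
ab'\approx\gamma\,\Phi_g[r].
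\end{equation}
Take logarithms of the moduli. This gives $-\log|\gamma|+\ell_g[r]=-\log|a|-\log|b'|+o(1)$ in probability. The variables $\ell_g[r]$ are uniformly integrable by \eqref{eq:ui}, whose hypothesis involves only the first bound in \eqref{eq:crosscost}. Since $1-x\le-\log x$,
\begin{equation}\label{eq:exch}
\Eb(1-|\gamma|)+\frac1{|B|}\E\int Vr\,d\nu\le\cL(a)+\cL(b')+o(1).
\end{equation}
The same statements hold with the roles of $Y$ and $Z$ exchanged.

\begin{lemma}\label{lem:indep}
For every scale, $I_\lambda=o(w)$.
\end{lemma}

\begin{proof}
Take $\lambda'=\lambda$ and an admissible $J$ with $J/w\to\infty$. Let $\bar r=\E r^\Theta$, the mean density of $N$ under the crossed law. By \eqref{eq:L} and \eqref{eq:exch}, $\lambda\int_{E_*}V\bar r\,d\nu\le\lambda\int Ve^{-\lambda V}d\nu+o(w)$. Use \eqref{eq:split}, \eqref{eq:crosscost}, \eqref{eq:mean} and the inequality $h(x)\ge1-e^{-y}-xy$. They give
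\[
H_\lambda-I_\lambda\ge\int_{E_*}h(\bar r)\,d\nu\ge\int_{E_*}\big(1-e^{-\lambda V}-\lambda V\bar r\big)d\nu\ge H_\lambda-\frac{mw}C-o(w).
\]
Since $C$ is arbitrary, the lemma follows.
\end{proof}

From now on we fix, for each scale, an admissible $J=o(w)$. Lemma~\ref{lem:indep} makes this possible. We also allow $\lambda=0$, with $Q^0=P$ and trivial $\Theta_Y,\Theta_Z$. In that case $a=\chi$, by the stationarity of $Y$. Put
\[
\cD(r|r^*)=\int r^*h(r/r^*)\,d\nu,\qquad t(\lambda)=\frac1{|B|}\int V\min\Big(\lambda V,\frac1{\lambda V}\Big)d\nu .
\]
Note that $\int_0^\infty t(\lambda)\,d\lambda/\lambda=2m$.

\begin{lemma}\label{lem:steps}
Let $0\le\lambda<\lambda'$ and $r^*=e^{-\lambda'V}$.

(i) If $\lambda'\le2\lambda$, there are random $\gamma$ and $r$ such that $ab'\approx\gamma\Phi_g[r]$ and
\[
\E\cD(r|r^*)+w'\,\Eb(1-|\gamma|)\le(\lambda'-\lambda)\int V(e^{-\lambda V}-r^*)\,d\nu+o(w').
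\]

(ii) If $t(\lambda')\le2m/L$ with $L\ge1$, there is a random $\gamma$ such that
\[
\limsup_n\Eb\big|ab'-\gamma\Phi_g[r^*]\big|\le cL^{-1/4},
\]
where $c$ depends only on $m$ and $q$. The same holds for $a'b$.
\end{lemma}

\begin{proof}
(i) Let $(\gamma,r)$ and $(\tilde\gamma,\tilde r)$ be given by \eqref{eq:cross} for $ab'$ and for $a'b$. By \eqref{eq:cost}, \eqref{eq:crosscost} and \eqref{eq:split},
\[
\E\int\big(h(r)+h(\tilde r)\big)d\nu\le H_\lambda+H_{\lambda'}+2mw'/C+o(w').
\]
By \eqref{eq:exch} and \eqref{eq:L},
\[
w'\,\Eb(1-|\gamma|)+\lambda'\E\int V(r+\tilde r)\,d\nu\le\lambda'\int V(e^{-\lambda V}+r^*)\,d\nu+o(w').
\]
Add these inequalities and use the identity
\[
\cD(r|r^*)=\int h(r)\,d\nu+\lambda'\int Vr\,d\nu-\int(1-r^*)\,d\nu .
\]
Since $\cD(\tilde r|r^*)\ge0$ and $\cD(r^*|r^*)=0$, the left side in (i) is at most $\cD(e^{-\lambda V}|r^*)+2mw'/C+o(w')$. Let $C\to\infty$ slowly. It remains to note that $e^{-\lambda V}-r^*\ge(\lambda'-\lambda)Vr^*$, which gives
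\[
\cD(e^{-\lambda V}|r^*)\le(\lambda'-\lambda)\int V(e^{-\lambda V}-r^*)\,d\nu .
\]

(ii) Apply Lemma~\ref{lem:mf} to the crossed law at scale $\lambda'$, with $C=L^{-1/2}$. We have $\E\int h(r^\Theta)\,d\nu\le(2m+o(1))w'$. Use $|x-1|\le c(\sqrt{h(x)}+h(x))$, the bound $V\le C/\lambda'$ on $E_*$, and the Cauchy--Schwarz inequality. They give
\[
\frac1{|B|}\E\int_{E_*}V|r^\Theta-1|\,d\nu\le c\sqrt C+o(1).
\]
Also $|B|^{-1}\int V|\ind_{E_*}-r^*|\,d\nu\le t(\lambda')/C\le2mL^{-1/2}$. By \eqref{eq:lip}, we may replace $\Phi_g[r^\Theta\ind_{E_*}]$ with the deterministic function $\Phi_g[r^*]$, at a mean error $cL^{-1/4}+o(1)$. Now condition on $\Theta_0$. A mixture of characteristic functions is a characteristic function, so the claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

We need a bounded number of scales that cover all sizes of $V$. Call a step from $\lambda_{j-1}$ to $\lambda_j$ \emph{fine} if $\lambda_j=(1+\eta^2)\lambda_{j-1}$. The other steps are called \emph{coarse}.

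\begin{lemma}\label{lem:grid}
Let $\eta\in(0,1)$ and $L\ge1$. For each $n$ there are $0=\lambda_0<\lambda_1<\dots<\lambda_p$, with $p$ bounded in $n$, such that the following hold, where $r_j^*=e^{-\lambda_jV}$.
\begin{itemize}
\item[(a)] There are at most $m/\eta+1$ coarse steps, and each has $t(\lambda_j)\le2m/L$.
\item[(b)] For all $g\in B_n$ and all coarse steps, $\int\rho_g(r^*_{j-1}-r^*_j)\,d\nu\le2\eta$. Also $\int\rho_gr_p^*\,d\nu\le2\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose quantiles $0=q_0<q_1<\dots<q_k<q_{k+1}=\infty$, with $1\le k\le m/\eta+1$, such that each set $\{q_i<1/V_{B_n}<q_{i+1}\}$ has $\rho_0\nu$-measure at most $\eta$. Fix $C\ge1$ with $(9^d+1)m/C\le\eta$. For $1\le i\le k$, choose $x_i\in[e^{-L}q_i/C^2,\,q_i/C^2]$ with $t(x_i)\le2m/L$.

Define the scales recursively. If $\lambda_{j-1}$ lies in one of the intervals $[x_i,C^2q_i)$, take a fine step. Otherwise move to the least $x_i>\lambda_{j-1}$, and stop if there is none. This gives (a) and the bound on $p$.

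A coarse step satisfies $C^2q_i\le\lambda_{j-1}<\lambda_j\le q_{i+1}/C^2$ for some $i$. Let $g\in B_n$, so that $B_n\subset B-g\subset B_{3n}$. By Lemma~\ref{lem:overlap}(ii), $V_{B_n}\le V_{B-g}\le CV_{B_n}$ outside a set of $\rho_0\nu$-measure at most $9^dm/C$. Suppose that this holds and that $1/V_{B_n}\notin(q_i,q_{i+1})$. Then either $\lambda_{j-1}V_{B-g}\ge C^2$ or $\lambda_jV_{B-g}\le1/C$. In both cases $e^{-\lambda_{j-1}V_{B-g}}-e^{-\lambda_jV_{B-g}}\le1/C$. This proves the first bound in (b). The second follows in the same way from $\lambda_p\ge C^2q_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix a small $\eta$ and a large $L$. Pass to a subsequence along which $p$ and the types of the steps in Lemma~\ref{lem:grid} are constant. Draw the pairs $(\Theta_Y,\Theta_Z)$ for the scales $\lambda_0,\dots,\lambda_p$ independently, each from its law under $Q^{\lambda_j}$. This gives $a_j,b_j$ with $a_0=\chi$ and $a_jb_j\approx\psi^{\lambda_j}$. For each step, draw $\gamma_j$ and $r_j$ from their conditional law as in Lemma~\ref{lem:steps}, setting $r_j=r_j^*$ at coarse steps.

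Below, \emph{negligible} means tending to zero in probability when first $n\to\infty$ and then $L\to\infty$. The errors of the fine steps vanish in the first limit. The number of coarse steps is bounded independently of $L$. Hence the sum over $j$ of the errors $|a_{j-1}b_j-\gamma_j\Phi_g[r_j]|$ is negligible.

\emph{Telescoping.} Put $\zeta_j=(r_j^*-r_j)^+$ and $\zeta_j'=(r_j-r_j^*)^+$, and let $\zeta,\zeta'$ be their sums over $j$. We have $\Phi_g[r_j]\Phi_g[\zeta_j]=\Phi_g[\zeta_j']\Phi_g[r_j^*]$. Up to a shift, which we absorb in $\gamma_j$, we also have $\Phi_g[r_j^*]\approx a_jb_j$. Since $|b_j|\ge e^{-\ell_0[1]-1}$ with probability tending to one, we may divide by $b_j$. Thus
\[
\sum_j\big|a_{j-1}\Phi_g[\zeta_j]-\gamma_j\Phi_g[\zeta_j']a_j\big|
\]
is negligible. All factors have modulus at most one. Therefore
\begin{equation}\label{eq:tele}
\chi\,\Phi_g[\zeta]-\Phi_g[\zeta']\,a_p\prod_{j=1}^p\gamma_j\quad\text{is negligible.}
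\end{equation}

\emph{The correction is square integrable.} Put $\Delta_j=\lambda_j-\lambda_{j-1}$ and $m_j=|B|^{-1}\int V(r^*_{j-1}-r^*_j)\,d\nu$. Then $\sum_jm_j\le m$ and $\sum_j\Delta_jVr_j^*\le1$. Since $(1-x)^2\le2h(x)$ on $[0,1]$, the Cauchy--Schwarz inequality gives
\[
V\zeta^2\le\sum_{j\text{ fine}}\frac{\zeta_j^2}{\Delta_jr_j^*}\le\sum_{j\text{ fine}}\frac2{\Delta_j}\,r_j^*\,h(r_j/r_j^*).
\]
At a fine step, Lemma~\ref{lem:steps}(i) gives $\E\cD(r_j|r_j^*)\le\Delta_j|B|(m_j+o(1))$. Hence
\begin{equation}\label{eq:L2}
\Eb\int\rho_g\zeta^2d\nu\le2m+o(1).
\end{equation}

\emph{The factors are small.} Lemma~\ref{lem:steps}(i) also gives $\sum_{j\text{ fine}}\Eb(1-|\gamma_j|)\le\eta^2m+o(1)$. At a coarse step, multiply the approximations of $a_{j-1}b_j$ and $a_jb_{j-1}$ and compare with $\psi^{\lambda_{j-1}}\psi^{\lambda_j}$. This shows that $|\gamma_j|\ge\exp(-\ell_g[r^*_{j-1}-r^*_j])$ up to a negligible error. Similarly $|a_p|\ge\exp(-\ell_g[r_p^*])$ up to a negligible error. For $g\in B_n$, Lemma~\ref{lem:grid}(b) bounds the $\Gamma$-integrals of these exponents by $2\eta$.

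\emph{Conclusion.} The event $g\in B_n$ has probability at least $2^{-d}$. Take $L$ large and then $n$ large. By Markov's inequality, applied to \eqref{eq:tele}, \eqref{eq:L2} and the last paragraph, there is an outcome and a $g\in B_n$ for which
\begin{gather*}
\int\rho_g\zeta^2d\nu\le2^{d+3}m,\qquad\int\Big|\chi\Phi_g[\zeta]-\Phi_g[\zeta']\,a_p\prod_j\gamma_j\Big|\,d\Gamma\le\eta,\\
\int(1-|\gamma|)\,d\Gamma\le3\eta\quad\text{for each }\gamma\in\{\gamma_1,\dots,\gamma_p,a_p\}.
\end{gather*}
Composing $\zeta$ and $\zeta'$ with $\theta_{-g}$, we may take $g=0$. Let $\eta\to0$ along a sequence for which the functions $\zeta$ converge weakly in $L^2(\rho_0\nu)$. Call the limit $\zeta$ again. The corresponding functions $\Phi_0[\zeta]$ converge pointwise.

Split $\Phi_0[\zeta']$ into sufficiently many equal factors. Then $\chi\Phi_0[\zeta]$ is the limit in $L^1(\Gamma)$, and hence in law, of finite products of characteristic functions $\gamma$ with $\max\int(1-|\gamma|)\,d\Gamma\to0$. After centring, these factors form a null array. By Khintchine's theorem, every limit in law of shifted row sums of a null array is infinitely divisible \cite[Theorem 9.3]{sato}.
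\end{proof}

\subsection{Removing the correction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The `if' part follows from \eqref{eq:Xbeta}. For the converse, we first stay with $\R^q$-valued fields on $\Z^d$.

\emph{A signed density.} For finite $K\subset\Z^d$, let $F_K=(F_g)_{g\in K}$, and let $\nu_K$ be the image of $\nu$ under $F_K$, with the origin removed. The field of $K$-blocks of $X$ is generated by $F_K$. Apply Proposition~\ref{prop:key} to $DF_K$, where $D$ is an invertible diagonal matrix, once for $Y$ and once for $Z$. Let $\zeta^Y,\zeta^Z$ be the resulting functions, conditioned on $F_K$. The laws of $Y_K$ and $Z_K$ become infinitely divisible after convolution with laws having L\'evy measures $\zeta^Y\nu_K$ and $\zeta^Z\nu_K$. The two resulting laws have no Gaussian part, and their L\'evy measures add up to $(1+\zeta^Y+\zeta^Z)\nu_K$.

So $Y_K$ has a L\'evy--Khintchine representation with a signed measure $G_K\nu_K$, where $-\zeta^Y\le G_K\le1+\zeta^Z$. Such a representation is unique, as one sees by moving negative parts to the other side. In particular, $G_K$ does not depend on $D$. We have
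\[
\int\rho(Dv)G_K(v)^2\,\nu_K(dv)\le c_d\int\rho(Dv)\,\nu_K(dv).
\]
Let $D$ tend to the projection on one block $g\in K$. This gives $\int\rho_g\,G_K(F_K)^2\,d\nu\le c_dm$, uniformly in $K$.

By uniqueness, as $K\uparrow\Z^d$, the functions $G_K(F_K)$ eventually form an $L^2$-bounded martingale under each finite measure $\rho_g\nu$. Let $G$ be the limit, set to zero where all $F_g$ vanish. Then $Y$ is given, up to an additive constant, by \eqref{eq:Xbeta} with $G$ in place of $\beta$. Among functions that are measurable with respect to $\{F_g\}$ and vanish where all $F_g$ do, $G$ is the only one with this property. Since $Y$ is stationary, $G$ is invariant.

\emph{Positivity.} Write $G=G^+-G^-$. Formula \eqref{eq:Xbeta} defines stationary fields $X^{G^+}$ and $X^{G^-}$. With independent terms, $Y+X^{G^-}\eqd X^{G^+}$ up to a constant. The action on $(E,G^+\nu)$ is again dispersive. Indeed, restricting a kernel to the invariant set $\{1/j\le G^+\le j\}$ in both variables gives a kernel for $\nu$. So the previous step applies to the component $X^{G^-}$ of $X^{G^+}$. By uniqueness, it yields $G^-=G'G^+$ for some function $G'$. Hence $G^-=0$. The same argument for $Z$, whose density is $1-G$, gives $G\le1$.

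\emph{The general case.} Now let $T=\Z^d$ or $\R^d$ and $q=1$. For finite $K\subset T$, apply what we have proved to the field $(X_{g+t})_{t\in K}$, $g\in\Z^d$. It shows that $Y_K$ is infinitely divisible without Gaussian part, and that its L\'evy measure is the image under $F_K$ of $\beta\nu$ for some $0\le\beta\le1$. The functions $\beta$ with this property form a convex weak$^*$ compact subset of $L^\infty(\nu)$, which decreases as $K$ grows. The intersection of these sets is therefore non-empty. By stationarity it is preserved by the commuting maps $\beta\mapsto\beta\circ\theta_t$. By the Markov--Kakutani theorem it contains an invariant $\beta$.

Then $Y$ and $X^\beta$ differ in law by a deterministic function of $t$. This function is a constant $b$, because both processes are stationary. Dividing characteristic functions in \eqref{eq:dec} gives $Z\eqd X^{1-\beta}-b$.
\end{proof}

\end{document}
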